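\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\C{\mathbb{C}}

\newtheorem*{theorema}{Theorem}
\newtheorem*{theorems}{Study's Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Green's function on a torus and convex conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lin and Wang, Green's function of a flat torus has three or
five critical points, and a criterion of Bergweiler and Eremenko decides
between the two cases. We derive both results from an elementary observation:
a branch of the inverse of the Weierstrass $\wp$-function maps a disk free of
critical values onto a convex domain. The argument also shows that the two
extra critical points, when present, are non-degenerate global minima.
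\end{abstract}

\section{Introduction}

Let $T=\C/\Lambda$ be a flat torus of area $|T|$, where the lattice $\Lambda$
has generators $\omega_1,\omega_2$ with $\tau=\omega_2/\omega_1$ in the upper
half-plane. Its Green's function $G$ is the function of mean zero that satisfies
\[
\Delta G=-\delta+\frac{1}{|T|}.
\]
It is even, it is smooth away from $0$, and it tends to $+\infty$ at $0$.

Lin and Wang~\cite{LW} proved that $G$ has three or five critical points, by
way of a uniqueness theorem for a mean field equation. Bergweiler and
Eremenko~\cite{BE} found a much shorter proof, which applies Fatou's theorem to
an anti-holomorphic map and yields an explicit criterion in terms of~$\tau$.
The resulting partition of the $\tau$-half-plane is described
in~\cite{BMMS,CKLW}. More recently, related counts were obtained for multiple
Green functions, from the monodromy of Lam\'e's equation~\cite{CL}, and for the
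heat kernel, by deforming the parameters~\cite{CLZ}. The purpose of this note
is to prove the theorem and the criterion directly, on a fixed torus, with
neither dynamics nor non-linear PDE.

Our notation for elliptic functions is that of~\cite{BE}. Thus
$\zeta'=-\wp$ and $\zeta(z+\omega_j)=\zeta(z)+\eta_j$, and
\begin{equation}\label{ode}
(\wp')^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),
\end{equation}
where $e_1,e_2,e_3$ are the three distinct values of $\wp$ at the half-periods.
Put
\begin{equation}\label{ab}
a=\frac{\pi}{\omega_1^2\im\tau}-\frac{\eta_1}{\omega_1},
\qquad
b=-\frac{\pi}{|\omega_1|^2\im\tau}=-\frac{\pi}{|T|}.
\end{equation}
By Legendre's relation, the odd function $\phi(z)=\zeta(z)+az+b\overline{z}$ is
$\Lambda$-periodic, so it vanishes at the half-periods. Since
$\overline{\partial}\phi=\pi\delta+b=-\pi\Delta G$, the function
$\phi+4\pi\,\partial G$ is holomorphic on $T$. Being odd, it is zero:
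\begin{equation}\label{grad}
\phi=-4\pi\,\partial G=-2\pi(G_x-iG_y).
\end{equation}
Counting the critical points of $G$ therefore means counting the solutions of
\begin{equation}\label{main}
\zeta(z)+az+b\overline{z}=0.
\end{equation}

\begin{theorema}
Let $q_j=e_j\omega_1^2+\eta_1\omega_1$. If there is $j\in\{1,2,3\}$ such that
\begin{equation}\label{criterion}
q_j=0\qquad\text{or}\qquad \im\!\left(\frac{2\pi i}{q_j}-\tau\right)\geq 0,
\end{equation}
then~\eqref{main} has exactly three solutions in $T$. If there is no such $j$,
it has exactly five.
\end{theorema}

Condition~\eqref{criterion} says that $e_j$ belongs to the closed disk
\[
K=\{w\colon |w-a|\leq |b|\}.
\]
Indeed, with $\rho=\pi/\im\tau$ we have $\omega_1^2(e_j-a)=q_j-\rho$ and
$|\omega_1^2b|=\rho$. So $e_j\in K$ if and only if $|q_j|^2\leq 2\rho\re q_j$,
and for $q_j\neq0$ this reads $2\pi\re(1/q_j)\geq\im\tau$.

The idea of the proof is that $G$ is locally convex where $\wp$ takes values
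in~$K$. If there were too many critical points in this set, we could join two
of them by a straight segment inside it, which is impossible. The segment is
supplied by Lemma~\ref{convex} below. This step replaces the whole dynamical
part of~\cite{BE}. It also covers equality in~\eqref{criterion}, for
which~\cite{BE} uses an additional result on harmonic maps.

The other ingredients are borrowed. The disk $K$ and the final count of zeros
with signs come from~\cite{BE}. Integrating a derivative along a segment in a
convex domain is the device of the Noshiro--Warschawski theorem
\cite[\S 2.6]{Duren}, and the empty disk in Lemma~\ref{one} is in the spirit of
Delaunay~\cite{Delaunay}. Finally, we need the classical test for convexity
of a conformal map~\cite[Theorem~2.11]{Duren}, whose proof we recall.

\begin{theorems}
Let $f$ be holomorphic in the disk $D=\{w\colon|w-c|<r\}$, with $f'\neq0$ and
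\begin{equation}\label{study}
\re\left(1+(w-c)\frac{f''(w)}{f'(w)}\right)>0
\end{equation}
throughout $D$. Then $f(D)$ is convex.
\end{theorems}

\begin{proof}
For $0<s<r$ consider the curve $\Gamma(\theta)=f(c+se^{i\theta})$. The
derivative of $\arg\Gamma'(\theta)$ is the left side of~\eqref{study}, and the
total increment of $\arg\Gamma'(\theta)$ is $2\pi$ because $f'$ has no zeros.
Hence $\Gamma$ is a convex Jordan curve. By the argument principle, $f$ maps
the disk $|w-c|<s$ onto its interior. Now let $s\to r$.
\end{proof}

\section{Proof of the Theorem}

\begin{lemma}\label{convex}
Let $D$ be an open disk containing none of $e_1,e_2,e_3$. Then there is a
continuous function $f\colon\overline{D}\to\C$ such that $\wp(f(w))=w$ and
$f(\overline{D})$ is convex.
\end{lemma}

\begin{proof}
Write $D=\{w\colon |w-c|<r\}$. As $\wp$ is an unbranched covering over
$\C\setminus\{e_1,e_2,e_3\}$, it has an inverse branch $f$ in $D$.
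By~\eqref{ode},
\[
f'(w)^2=\frac{1}{4(w-e_1)(w-e_2)(w-e_3)}.
\]
The $e_j$ are distinct, so $|f'(w)|\leq C(r-|w-c|)^{-1/2}$, and $f$ extends
continuously to $\overline{D}$. Whenever $|w-c|<|e_j-c|$ we have
\begin{equation}\label{half}
\re\frac{w-c}{w-e_j}=\frac12-\frac{|e_j-c|^2-|w-c|^2}{2|w-e_j|^2}<\frac12 .
\end{equation}
Thus for $w\in D$,
\[
\re\left(1+(w-c)\frac{f''(w)}{f'(w)}\right)
=1-\frac12\sum_{j=1}^3\re\frac{w-c}{w-e_j}>\frac14 .
\]
By Study's theorem $f(D)$ is convex, and so is its closure $f(\overline{D})$.
\end{proof}

Let $S$ be the set of those points of $K$ which are values of $\wp$ at zeros
of~$\phi$. Every $e_j$ that lies in $K$ belongs to $S$. Since $\wp(z)$
determines $z$ up to sign and periods, $\phi$ vanishes at \emph{all} points of
$\wp^{-1}(S)$.

\begin{lemma}\label{one}
The set $S$ has at most one point.
\end{lemma}

\begin{proof}
Otherwise, choose a finite set $S_0\subset S$ which has at least two points and
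includes every $e_j$ lying in $K$. Among the closed disks in $K$ that contain
at least two points of $S_0$, let $\overline{D}$ be one of least radius. Its
interior $D$ contains no point of $S_0$. For if it contained such a point, we
could shrink $\overline{D}$ slightly by a homothety centered at another point
of $S_0\cap\overline{D}$, and keep both points. In particular, $D$ contains
no~$e_j$, so Lemma~\ref{convex} applies.

Take distinct $w_1,w_2\in S_0\cap\overline{D}$. Then $z_1=f(w_1)$ and
$z_2=f(w_2)$ are distinct zeros of $\phi$, and the segment $[z_1,z_2]$ lies in
$f(\overline{D})$. On this segment $\wp$ is non-constant and takes values in
the disk $K$. Hence its mean value
\[
m=\int_0^1\wp\bigl(z_1+t(z_2-z_1)\bigr)\,dt
\]
is an interior point of $K$; that is, $|a-m|<|b|$. But
\[
0=\phi(z_2)-\phi(z_1)=(a-m)(z_2-z_1)+b\,\overline{(z_2-z_1)}
\]
gives $|a-m|=|b|$, a contradiction.
\end{proof}

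It remains to count. By~\eqref{grad}, the Jacobian of $\phi$ is
\begin{equation}\label{jac}
J_\phi=|\wp-a|^2-b^2=-4\pi^2\left(G_{xx}G_{yy}-G_{xy}^2\right).
\end{equation}
Let $p\in T$ be a point where $G$ attains its minimum. Then $\phi(p)=0$ and
$J_\phi(p)\leq0$, so $\wp(p)\in S$. Lemma~\ref{one} now gives
\begin{equation}\label{S}
S=\{\wp(p)\}.
\end{equation}
Consequently $J_\phi>0$ at every zero of $\phi$ other than $\pm p$. These zeros
are therefore isolated, and they are non-degenerate saddles of $G$. Let
$k\in\{1,2\}$ be the number of points of the set $\{p,-p\}\subset T$. We claim
that there are exactly $k+1$ saddles.

The minimum of $G$ is attained only at $\pm p$, and $G$ has at most countably
many critical values. So, given a small disk $B$ centered at $p$, we can choose
a non-critical value $t$ with $G(p)<t<\min_{\partial B}G$. The outer boundary
of the component of $\{G<t\}$ containing $p$ is a smooth Jordan curve
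$\gamma\subset B$. Along $\gamma$ the gradient of $G$ is a non-vanishing normal
vector, so it makes one positive turn. By~\eqref{grad}, the winding number of
$\phi$ along $\gamma$ is $-1$. If $k=2$, we use in addition the symmetric curve
around $-p$, which has the same property.

Outside these $k$ curves $\phi$ has a finite number $n$ of zeros, by
compactness. The winding number of $\phi$ is $+1$ on a small circle around each
of them, because $J_\phi>0$ there. It is $-1$ on a small circle around $0$,
because $\phi(z)\sim1/z$. The form $d\arg\phi$ is closed on the part of $T$
outside all these curves and circles, so by Stokes' theorem the winding numbers
add up to zero:
\[
n-k-1=0.
\]
Since $B$ can be arbitrarily small, the claim follows.

Thus~\eqref{main} has exactly $2k+1$ solutions in $T$. We have $k=1$ if and
only if $\wp(p)$ is one of the $e_j$. By~\eqref{S}, this happens if and only if
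some $e_j$ lies in $K$, which is condition~\eqref{criterion}. The theorem is
proved.

\begin{remark}
The proof identifies the critical points. If there are three, then one
half-period is the global minimum and the other two are non-degenerate saddles;
so~\eqref{criterion} never holds for more than one~$j$. If there are five, then
all half-periods are non-degenerate saddles and the two extra points are the
global minima. The latter statement is the theorem of Lin and Wang
in~\cite{LW2}.
\end{remark}

\begin{remark}
Chen, Fu and Lin~\cite{CFL} showed that the two extra points are
non-degenerate. This too follows from~\eqref{half}. Suppose that $k=2$, so that
$K$ contains no $e_j$, and that $|\wp(p)-a|=|b|$. After rotating the lattice we
may assume that
\[
\wp(p+z)-a=b\,(1+\alpha z+\beta z^2+\dots),\qquad \alpha\neq0 .
\]
With $z=x+iy$, integration of~\eqref{grad} gives
\[
0\leq\frac{2\pi}{|b|}\bigl(G(p+z)-G(p)\bigr)
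=y^2-\re\left(\frac{\alpha z^3}{6}+\frac{\beta z^4}{12}\right)+O(|z|^5).
\]
Taking $y=0$ we find that $\alpha=is$ with $s$ real. Taking $y=-sx^2/4$ we then
find that $\re\beta\leq-3s^2/4$. Hence, by~\eqref{ode},
\[
\frac32\leq\re\frac{2\beta}{\alpha^2}
=\re\frac{(\wp(p)-a)\,\wp''(p)}{\wp'(p)^2}
=\frac12\sum_{j=1}^3\re\frac{\wp(p)-a}{\wp(p)-e_j}.
\]
But the right side is less than $3/4$, by~\eqref{half} with $c=a$. So
$|\wp(p)-a|<|b|$, and the Hessian of $G$ at $\pm p$ is positive definite
by~\eqref{jac}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BE} W. Bergweiler and A. Eremenko,
Green's function and anti-holomorphic dynamics on a torus,
Proc. Amer. Math. Soc. 144 (2016), 2911--2922.

\bibitem{BMMS} K. Bogdanov, K. Mamayusupov, S. Mukherjee and D. Schleicher,
Antiholomorphic perturbations of Weierstrass Zeta functions and Green's
function on tori, arXiv:1612.01244.

\bibitem{CFL} Z. Chen, E. Fu and C.-S. Lin,
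Green functions, Hitchin's formula and curvature equations on tori,
arXiv:2508.17604.

\bibitem{CKLW} Z. Chen, T.-J. Kuo, C.-S. Lin and C.-L. Wang,
Green function, Painlev\'e VI equation, and Eisenstein series of weight one,
J. Differential Geom. 108 (2018), 185--241.

\bibitem{CL} Z. Chen and C.-S. Lin,
Structure of critical points of multiple Green functions on flat torus and
applications, arXiv:2610.07830.

\bibitem{CLZ} Z. Chen, C.-G. Long and S. Zhang,
Classification of critical points of heat kernels on flat tori and Riemann
theta functions, arXiv:2611.19067.

\bibitem{Delaunay} B. Delaunay, Sur la sph\`ere vide,
Bull. Acad. Sci. URSS (1934), no.~6, 793--800.

\bibitem{Duren} P. L. Duren, Univalent functions, Springer, New York, 1983.

\bibitem{LW} C.-S. Lin and C.-L. Wang,
Elliptic functions, Green functions and the mean field equations on tori,
Ann. of Math. (2) 172 (2010), 911--954.

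\bibitem{LW2} C.-S. Lin and C.-L. Wang,
On the minimality of extra critical points of Green functions on flat tori,
Int. Math. Res. Not. (2017), no.~18, 5591--5608.

\end{thebibliography}
\end{document}
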